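# A short proof of the Huang–Zhang approximation of mutual information, with corrected hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Huang and Zhang says that the mutual information between a stimulus and the response of $N$ neurons equals an explicit quantity $I_G$ up to $O(1/N)$, or up to $o(1)$ under weaker conditions. We show that both assertions are false as printed. We then give a short proof of a single finite-$N$ inequality. It yields both conclusions once two hypotheses are added, and neither hypothesis can be omitted. The proof uses the score of the posterior as a change of variables, in place of a Laplace expansion.

## 1. Introduction

Let $X$ have density $p=e^q$ on a convex set $\mathcal X\subseteq\mathbb R^K$. The response $R$ has log-likelihood $l(x)=\ln p(r\mid x)$, which depends on $N$. The neurons need not be independent. Write $\rho$ for the posterior density and also for the posterior measure, and put

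$$
S=\nabla\ln\rho=l'+q',\qquad H=-l''-q'',\qquad J(x)=E[l'l'^{T}\mid x]=-E[l''\mid x],\qquad G=J-q''.
$$

Thus $E[H\mid X]=G$. Inside expectations, functions are evaluated at $(X,R)$. Matrix norms are Frobenius norms. With $h$ denoting differential entropy, we compare

$$
I=I(X;R)=h(X)+E\ln\rho \qquad\text{and}\qquad I_G=h(X)+\tfrac12E\ln\det\frac{G}{2\pi e}.
$$

### The printed theorem

Let $U_\omega(x)=\{y:(y-x)^TG(x)(y-x)<N\omega^2\}$. Apart from twice differentiability, Theorem 2.1 of [HZ] assumes the following.

* **H1.** $G\succ0$ and $\|G^{-1}\|=O(1/N)$.
* **H2.** $E[|l'|^4\mid x]=O(N^2)$.
* **H3.** $E[\|(l''+J)/N\|^{2k}\mid x]=O(1/N)$ for $k=1,2,\dots$
* **H4.** $\|l''(y)-l''(x)\|=O(N)$ for $y\in U_\omega(x)$, for some $\omega>0$.
* **H5.** For some $\eta>1$, all $\epsilon\in(0,\frac12)$ and all small $\omega$,
$$P\big(\sqrt{\det G(x)}\,\rho(\mathcal X\setminus U_\omega(x))>\epsilon\rho(x)\,\big|\, x\big)=O(N^{-\eta}).$$
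* **H6.** $\xi:=N^{-1}E[|(l''+J)G^{-1}l'|^2\mid x]=O(1/N)$.

**Part I** asserts that $I=I_G+O(1/N)$.

**Part II** asserts that $I=I_G+o(1)$ under relaxed hypotheses. H2 becomes $E[|l'|^{2+2\tau}\mid x]=O(N^{1+\tau})$ for some $\tau\in(0,1)$. H3 becomes a bound $o(1)$ for $k=1$. Any $\eta>0$ is allowed in H5, and H6 is dropped.

### Previous work

For i.i.d. observations, the formula with $J$ in place of $G$ and error $o(1)$ is due to Ibragimov and Has'minskii [IH] and Clarke and Barron [CB]. Brunel and Nadal [BN] brought it to neural coding. The only argument I know for the statement above is that of [HZ]. It is a truncated Laplace expansion with about sixty numbered displays.

Two short one-sided results are known.

* Efroimovich [E] proved $I\le h(X)+\frac12\ln\det\big((EJ+Eq'q'^T)/2\pi e\big)$. Aras, Lee, Pananjady and Courtade [ALPC] derive such bounds by applying the log-Sobolev inequality to each posterior, and note their use for one direction of [CB]. The expectation is inside the logarithm, so the bound itself loses a constant when $J/N$ varies with $x$.
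* The reverse log-Sobolev inequality [AKSW] bounds entropy in the other direction, but only for log-concave densities. Its short proof in [C+] uses the gradient as a change of variables, together with the functional Santaló inequality.

I borrow the posterior log-Sobolev argument from [ALPC] and the change of variables from [C+]. The log-Sobolev inequality has also been used to control Laplace approximations of posteriors [KGB]. Intersecting two balls of posterior mass above $\frac12$ is a standard device; compare [GGV].

### What is new

1. A two-sided finite-$N$ bound, Theorem 1, with a five-step proof. Both directions reduce to the same expectation $E[S^TM^{-1}S]$, where $M$ is essentially the posterior mean of $G$. One integration by parts evaluates it.
2. Both conclusions of [HZ] under corrected hypotheses (Corollary 2), for every $K$, for dependent neurons, and with only two derivatives.
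3. Counterexamples showing that the printed statement cannot be proved, and that each added hypothesis is needed in each part (Section 6).

## 2. Statement

**Conventions.** The argument of [HZ] applies Taylor's formula and averages its bounds over $x$. We make explicit the regularity that this presupposes:

* $\mathcal X$ is open, and $l,q$ are $C^2$ on it.
* The prior is fixed, and the constants in the hypotheses do not depend on $x$.
* $E(|q|+|q'|^2+\|q''\|)<\infty$. The first term makes $h(X)$ finite, and the other two are used in [HZ, (A.18)].

If $\mathcal X\ne\mathbb R^K$, I also assume $E|X|^2<\infty$, which is automatic for bounded $\mathcal X$. The counterexamples obey all these conventions.

Assume from now on that, for all $x$,

$$
G(x)\succeq cN,\qquad \operatorname{tr}J(x)\le C_0N. \tag{1}
$$

These bounds follow from H1 and either form of H2.

Fix $\delta>0$ and let $\kappa=\int_{|z|^2\le c}e^{-|z|^2}dz$. Balls $B(x,t)$ are closed. Call a pair $(x,r)$ **regular** if

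* **(a)** $H(y)\succeq cN/2$ for all $y\in\mathcal X\cap B(x,2\delta)$;
* **(b)** $B(x,N^{-1/2})\subseteq\mathcal X$, and $H(y)\preceq2G(x)$ on this ball.

Call it **good** if it is regular and also satisfies the tail bound

* **(c)** $\sqrt{\det G(x)}\;\rho(\mathcal X\setminus B(x,\delta))\le\frac\kappa2\rho(x)$.

Otherwise call it **bad**. For an event $A$, define

$$
\operatorname{cost}(A)=E\big[1_A(\ln N+|q|)\big].
$$

If $P(A\mid X)\le\beta$, then $\operatorname{cost}(A)=O(\beta\ln N)$. If $P(A)=o(1/\ln N)$, then $\operatorname{cost}(A)=o(1)$.

Put $\sigma^2=N^{-2}E\|H-G\|^2=N^{-2}E\|l''+J\|^2$. Let $F$ be either $J$ or $-l''$, whichever is more convenient, and put

$$
w=N^{-1}\sup\big\{\|F(x)-F(y)\|:\ |x-y|\le N^{-1/2},\ \text{all } r\big\}.
$$

**Theorem 1.** *Under (1), for all large $N$,*

$$
|I-I_G|\le C\varepsilon,\qquad \varepsilon:=\frac1N+\sigma^2+w^2+\operatorname{cost}(\mathrm{bad}).
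$$

*The constant $C$ and the threshold for $N$ depend only on $K,c,C_0,\delta$ and the prior.*

**Corollary 2 (Theorem 2.1 of [HZ], corrected).** *Assume the hypotheses of Part I (respectively Part II), and also:*

* **(A)** *for some $\delta>0$, the event that $(X,R)$ is not regular has cost $O(1/N)$ (respectively $o(1)$);*
* **(B)** *$w^2=O(1/N)$ (respectively $o(1)$).*

*Then $I=I_G+O(1/N)$ (respectively $I=I_G+o(1)$).*

*Proof.* H3 with $k=1$ bounds $\sigma^2$. Since $U_\omega(x)\subseteq B(x,\omega/\sqrt c)$, H5 shows that the failure of (c) has cost $O(N^{-\eta}\ln N)$. Apply Theorem 1. ∎

Hypothesis (B) holds if $J/N$ is uniformly Lipschitz (respectively uniformly equicontinuous). Section 5 gives simple sufficient conditions for (A). The proof does not use H4, H6, H3 for $k>1$, or any moment of $l'$ beyond the second.

## 3. Proof of Theorem 1

We use Gross's Gaussian log-Sobolev inequality [G] in its Euclidean form. For $M\succ0$ and $f\in H^1(\mathbb R^K)$ with $\int f^2\le1$,

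$$
\int f^2\Big(\ln f^2-\tfrac12\ln\det\frac M{2\pi}+K\Big)\le2\int\nabla f^TM^{-1}\nabla f. \tag{LS}
$$

This is [LL, Theorem 8.14] after a linear change of variables.

Only Step 4 assumes $\mathcal X=\mathbb R^K$, and Section 4 supplies that step for other domains. We may assume $\varepsilon<\infty$. Note that $P(\mathrm{bad})\le\varepsilon$, and that $E|S|^2=O(N)$ by (1).

### Step 1. The score is injective on good points

Fix $r$ and let $x$ be good. On the ellipsoid $u^TG(x)u\le c$ we have $|u|\le N^{-1/2}\le\delta$. There (b) gives

$$\rho(x+u)\ge\rho(x)\,e^{S(x)\cdot u-u^TG(x)u}.$$

Integrating, and pairing $u$ with $-u$, we get $\rho(B(x,\delta))\ge\kappa\rho(x)/\sqrt{\det G(x)}$. By (c), this exceeds the mass of the complement. So $\rho(B(x,\delta))>\frac12$.

Hence the $\delta$-balls around any two good points $x,y$ intersect, and $|x-y|\le2\delta$. Integrating (a) along the segment from $x$ to $y$ gives

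$$
|S(x)-S(y)|\ge\tfrac12cN\,|x-y|. \tag{2}
$$

### Step 2. The response nearly determines $G$

Let $\bar G=G$ where $\|q''\|\le N$, and $\bar G=cN\,\mathrm{Id}$ elsewhere. (If $q''$ is bounded, then $\bar G=G$ for large $N$.) By (1),

$$\|\bar G-G\|\le C\|q''\|,\qquad \|\bar G-J\|\le C\min(N,\|q''\|).$$

Thus $E\|\bar G-G\|=O(1)$ and $E\|\bar G-F\|^2=O(N^2\varepsilon)$. Define

$$
M=E[\bar G\mid R],\qquad\text{so that}\qquad cN\preceq M\preceq CN .
$$

Given $R$, draw $X'$ from the posterior independently of $X$. Then $(X',R)$ has the same law as $(X,R)$. We claim that

$$
E\|\bar G-M\|^2=\tfrac12E\|\bar G(X)-\bar G(X')\|^2=O(N^2\varepsilon). \tag{3}
$$

The event that $X$ or $X'$ is bad contributes $O(N^2P(\mathrm{bad}))$. If both are good, subdivide the segment between them and use (2):

$$
\|F(X)-F(X')\|\le Nw\big(1+\sqrt N|X-X'|\big)\le CNw\Big(1+\frac{|S(X)|+|S(X')|}{\sqrt N}\Big).
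$$

The right side has second moment $O(N^2w^2)$. The triangle inequality now gives (3).

### Step 3. First-order errors have mean zero

For a symmetric matrix $A$, put

$$T(A)=\operatorname{tr}(M^{-1}A)-K,\qquad \psi(A)=\min\big(\|A\|/N,\ \|A\|^2/N^2\big).$$

Then $|T(A)|\le C(1+\psi(A-M))$. For $\mu$ bounded away from zero, $0\le\mu-1-\ln\mu\le C\min(|\mu-1|,|\mu-1|^2)$. Applying this to the eigenvalues of $M^{-1/2}AM^{-1/2}$ gives

$$
\ln\det(M^{-1}A)=T(A)+O(\psi(A-M))\qquad\text{if }A\succeq cN/2. \tag{4}
$$

For both $A=G$ and $A=H$, we claim that

$$
E\psi(A-M)=O(\varepsilon),\qquad E\,T(A)=O(\varepsilon). \tag{5}
$$

The first bound follows from Step 2, the definition of $\sigma$, and $\psi(A+B)\le4\psi(A)+4\psi(B)$.

For the second, $E\,T(\bar G)=0$ by the definition of $M$, so $E\,T(G)=O(1/N)$. Since $E[H-G\mid X]=0$, Cauchy–Schwarz and (3) give

$$
E\,T(H)-E\,T(G)=E\operatorname{tr}\big[(M^{-1}-\bar G^{-1})(H-G)\big]=O(\sqrt\varepsilon\,\sigma)=O(\varepsilon).
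$$

This proves (5).

Put $m=\frac12\ln\det(M/2\pi)$. By (4) and (5) with $A=G$,

$$I-I_G=E[\ln\rho-m]+K/2+O(\varepsilon).$$

It remains to show that $E[\ln\rho-m]=-K/2+O(\varepsilon)$.

### Step 4. Upper bound

Let $Q=S^TM^{-1}S$. For almost every $r$, the vector field $\rho M^{-1}S$ and its divergence $\rho\,(Q-\operatorname{tr}M^{-1}H)$ are integrable on $\mathbb R^K$. So the divergence integrates to zero, and (5) gives

$$
EQ=K+O(\varepsilon). \tag{6}
$$

Apply (LS) to $f=\sqrt\rho$ and average over $R$:

$$
E[\ln\rho-m]\le\tfrac12EQ-K=-K/2+O(\varepsilon). \tag{7}
$$

### Step 5. Lower bound

Let $\phi_M$ be the $\mathcal N(0,M)$ density. For each $r$, define

$$
g(x)=\begin{cases}\phi_M(S(x))\det H(x)&\text{if $x$ is good},\\ p(x)/N&\text{if $x$ is bad}.\end{cases}
$$

By Step 1, the map $x\mapsto S(x)$ is injective on the good set, and its absolute Jacobian there is $\det H$. So $\int g\le1+1/N$, and

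$$E\ln(g/\rho)\le E[g/\rho]-1\le1/N.$$

At good points, $\ln g-m=-Q/2+\ln\det(M^{-1}H)$, and (4) applies. At bad points, $\ln g-m\ge-C(\ln N+|q|)$, while $T(H)\le C(1+\psi(H-M))$. So at every point,

$$
\ln g-m\ \ge\ -\tfrac12Q+T(H)-C\psi(H-M)-C\,1_{\rm bad}(\ln N+|q|).
$$

Taking expectations and using (5) and (6), we get $E[\ln\rho-m]\ge-K/2-O(\varepsilon)$. ∎

## 4. Step 4 on a domain with boundary

Let $d(x)=\operatorname{dist}(x,\mathbb R^K\setminus\mathcal X)$ and $\chi_t=\min(1,(2d/t-1)_+)$. We use the Sobolev inequality $\|f\|_{K/(K-1)}\le C\|\nabla f\|_1$ for $f\in W^{1,1}(\mathbb R^K)$, with the supremum norm when $K=1$.

**Lemma 3.** *Let $u$ be a $C^1$ probability density on $\mathcal X$, and let $V=1+\int(1+|x|)|\nabla u|$. Then $\int_{d<t}u\le CtV$ and $\int u^{1+1/K}\le CV$.*

*Proof.* Translate so that $B(0,a)\subseteq\mathcal X$. For $0<s\le1$,

$$
\frac{d}{ds}\int_{s\mathcal X}u=\frac1s\int_{s\mathcal X}(Ku+x\cdot\nabla u)\le\frac{KV}s .
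$$

By convexity, $d\ge(1-s)a$ on $s\mathcal X$. Integrating from $s=1-t/a$ to $1$ gives the first bound for $t\le a/2$. For larger $t$ it is trivial.

It follows that $f=\chi_tu$ has $\|\nabla f\|_1\le CV$. By Hölder and Sobolev, $\int f^{1+1/K}\le\|f\|_{K/(K-1)}\le CV$. Let $t\to0$. ∎

Take $\chi=\chi_{N^{-1/2}}$ and $D=\{d(X)<N^{-1/2}\}$. Off $D$ we have $\chi=1$ and $\nabla\chi=0$ almost everywhere. The event $D$ is contained in the bad event and depends only on $X$. So (1) and (5) give

$$
E\Big[1_D\Big(\ln N+\frac{|S|^2+|\nabla\chi|^2}N+|\operatorname{tr}M^{-1}H|\Big)\Big]=O(\varepsilon). \tag{8}
$$

Integrating the divergence of $\chi^2\rho M^{-1}S$ gives

$$E[\chi^2(Q-\operatorname{tr}M^{-1}H)]=-2E[\chi\nabla\chi^TM^{-1}S].$$

Together with (5) and (8), this proves (6).

Next apply (LS) to $\chi\sqrt\rho$. By (8) and $|\chi^2\ln\chi^2|\le1_D$,

$$
E[\chi^2(\ln\rho-m+K)]\le\tfrac12EQ+O(\varepsilon).
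$$

Lemma 3, applied to each posterior, gives $E\rho^{1/K}\le C+C\,E[(1+|X|)|S|]=O(\sqrt N)$. Also $\ln\rho\le2K\ln N+K\rho^{1/K}/N^2$ and $|m|\le C\ln N$. Hence

$$E[(1-\chi^2)(\ln\rho-m+K)]\le C\varepsilon.$$

Adding the last two displays gives the upper bound $-K/2+O(\varepsilon)$ of (7). This completes the proof of Theorem 1. ∎

## 5. When the added hypotheses hold

In this section suppose that $q''$ is bounded. A pair with $d(x)>N^{-1/2}$ is regular whenever $\|H(y)-G(x)\|\le cN/2$ on $\mathcal X\cap B(x,2\delta)$.

**Equicontinuous Hessians.** Step (A.7) of [HZ] in effect reads H4 as equicontinuity of $l''/N$. Assume this, uniformly in $x$, $r$ and $N$. Then $w\to0$. For small $\delta$ and large $N$, regularity can fail only if $\|l''+J\|>cN/4$ or $d(x)\le N^{-1/2}$. The second event has probability $O(N^{-1/2})$ by Lemma 3. Markov's inequality then gives the following.

* Part II holds, with or without a boundary, after one change: replace $o(1)$ by $o(1/\ln N)$ in the relaxed H3.
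* Suppose $\mathcal X=\mathbb R^K$ and $l''/N$ is uniformly Lipschitz. Then the printed hypotheses of Part I give $I=I_G+O((\ln N)/N)$, and Example 1 shows that this rate is optimal. The rate is $O(1/N)$ as soon as one of the moments in H3 is $O(1/(N\ln N))$.

**Independent neurons.** Let $\mathcal X=\mathbb R^K$ and $l=\sum_n l_n$, with conditionally independent $C^3$ terms. Suppose the single-neuron Fisher matrices are uniformly Lipschitz, which gives (B). Suppose also that $\|l_n''(x)\|$ and $Y_n=\sup_{|y-x|\le1}\|l_n'''(y)\|$ have uniformly bounded fourth moments given $x$.

By Markov's inequality for fourth moments, with conditional probability $1-O(N^{-2})$ we have both $\|l''+J\|\le cN/4$ and $\sum_n Y_n\le CN$. This gives (A) for small $\delta$.

## 6. Counterexamples to the printed theorem

All three examples have $K=1$. Pure-noise coordinates can be appended to make the response $N$-dimensional. Examples 1 and 3 use the logistic prior $p(x)=e^{-x}/(1+e^{-x})^2$, for which $|q'|\le1$ and $0\le-q''\le\frac12$.

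In each example $G\asymp N$, and there is $\mu=\mu(r)\ge\sqrt N$ such that, uniformly in $x$,

$$\mu\le-l''\le2N,\qquad E[(S^2/\mu)^4\mid x]\le C.$$

This gives H1, H2 and H4.

It also gives H5 with $\eta=2$. For any fixed $\delta>0$, Markov's inequality gives $|S|\le\mu\delta/4$ with conditional probability $1-O(N^{-2})$. On that event, $\rho(x+u)\le\rho(x)e^{-\mu u^2/4}$ for $|u|\ge\delta$. The posterior mass outside $B(x,\delta)$ is then at most $C\rho(x)e^{-\sqrt N\delta^2/8}$.

So only H3 and H6 remain to be checked in each case.

### Example 1. Rare loss of gain: both parts fail without (A)

Let $\Lambda=\sqrt N$ with probability $\alpha\le\frac12$, and $\Lambda=N$ otherwise. Let $R=(\Lambda,\ X+Z/\sqrt\Lambda)$, where $Z$ is standard normal and $X,\Lambda,Z$ are independent.

Then $\mu=-l''=\Lambda$, $J=E\Lambda$ and $w=0$. Every moment in H3 is at most $\alpha$, and $\xi\le4\alpha$.

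Apply (LS) to $\sqrt\rho$ with $M=\Lambda$. Since $E[S^2\mid\Lambda]\le\Lambda+1$,

$$I\le h(X)+\tfrac12E\ln\frac{\Lambda}{2\pi e}+\tfrac12E\Lambda^{-1}.$$

Since $G\ge(1-\alpha)N$, it follows that

$$
I-I_G\le-\tfrac14\alpha\ln N+O(\alpha+1/N).
$$

* With $\alpha=1/N$, all hypotheses of Part I hold, but $N(I-I_G)\to-\infty$.
* With $\alpha=(\ln N)^{-1/2}$, all hypotheses of Part II hold, but $I-I_G\to-\infty$.

This is the effect that [HZ] overlooks. The information has size $\ln N$, so an exceptional event of probability $\alpha$ can cost a multiple of $\alpha\ln N$. In particular, the factor $\ln N$ in Theorem 1 is sharp.

### Example 2. A boundary: Part I fails for i.i.d. Gaussian neurons

Let $X$ be uniform on $(0,1)$, and let the responses be i.i.d. $\mathcal N(x,1)$. Then $\mu=H=G=N$, so H3 and H6 are trivial.

The sample mean is sufficient, so $I-I_G=h(X+Z/\sqrt N)$. The density $f$ of $X+Z/\sqrt N$ is at most $1$, so $-f\ln f\ge0$ everywhere. For large $N$ we have $0.1\le f\le0.5$ on $[-N^{-1/2},0]$. Hence

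$$I-I_G\ge0.2\,N^{-1/2}.$$

So the boundary layer has to be counted in (A).

### Example 3. Oscillating Fisher information: both parts fail without (B)

Let $\phi$ be the standard normal density and fix a small $b>0$. Put $t=\sqrt Nx$, $v(t)=\ln(1+b\cos t)$, and

$$
p(r\mid x)=\phi(r-t)\,(1+b\sqrt e\cos r)\,e^{-v(t)} .
$$

This integrates to $1$ because $\int\phi(r-t)\cos r\,dr=e^{-1/2}\cos t$. Here $-l''=N(1+v''(t))=J$, so H3 and H6 are trivial. We may take $\mu=N/2$ and $c=\frac12$. Every pair is regular, so (A) holds.

Let $\Theta=\sqrt NX$ and $k=\phi*e^{-v}$. Since $|q'|\le1$, the density of $R$ is

$$(1+b\sqrt e\cos r)\,k(r)\,N^{-1/2}p(r/\sqrt N)\,e^{O(N^{-1/2})}.$$

Differentiating the normalisation twice gives $E[(R-\Theta)^2\mid\Theta]=(1+v''+v'^2)(\Theta)$. Therefore

$$
I-I_G=-E\Big[\tfrac12(v''+v'^2)+v+\tfrac12\ln(1+v'')\Big](\Theta)-E\ln k(R)+o(1).
$$

Modulo $2\pi$, the law of $\Theta$ tends to the uniform law. Up to $O(b^3)$, the three terms in the bracket then have means $b^2/4$, $-b^2/4$ and $-b^2/8$.

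Next,

$$k(r)=1-be^{-1/2}\cos r+\tfrac12b^2(1+e^{-2}\cos2r)+O(b^3).$$

The limiting density of $R$ modulo $2\pi$, relative to the uniform law, is

$$(1+b\sqrt e\cos r)\,k(r)=1+b(e^{1/2}-e^{-1/2})\cos r+O(b^2).$$

So, up to $O(b^3)$, $E\ln k(R)$ tends to $\frac{b^2}2-\frac{b^2}{4e}-\frac{b^2}2(1-\frac1e)=\frac{b^2}{4e}$. Altogether,

$$
\lim_{N\to\infty}(I-I_G)=\frac{e-2}{8e}\,b^2+O(b^3),
$$

which is positive for small $b$. Since $w\asymp b$, the term $w^2$ in Theorem 1 also has the right order.

## References

[AKSW] S. Artstein-Avidan, B. Klartag, C. Schütt, E. Werner, Functional affine-isoperimetry and an inverse logarithmic Sobolev inequality, *J. Funct. Anal.* 262 (2012).

[ALPC] E. Aras, K.-Y. Lee, A. Pananjady, T. Courtade, A family of Bayesian Cramér–Rao bounds, and consequences for log-concave priors, arXiv:1902.08582.

[BN] N. Brunel, J.-P. Nadal, Mutual information, Fisher information, and population coding, *Neural Comput.* 10 (1998).

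[C+] U. Caglar, M. Fradelizi, O. Guédon, J. Lehec, C. Schütt, E. Werner, Functional versions of $L_p$-affine surface area and entropy inequalities, arXiv:1402.3250.

[CB] B. Clarke, A. Barron, Information-theoretic asymptotics of Bayes methods, *IEEE Trans. Inform. Theory* 36 (1990); Jeffreys' prior is asymptotically least favorable under entropy risk, *J. Statist. Plann. Inference* 41 (1994).

[E] S. Efroimovich, Information contained in a sequence of observations, *Problems Inform. Transmission* 15 (1979).

[G] L. Gross, Logarithmic Sobolev inequalities, *Amer. J. Math.* 97 (1975).

[GGV] S. Ghosal, J. Ghosh, A. van der Vaart, Convergence rates of posterior distributions, *Ann. Statist.* 28 (2000).

[HZ] W. Huang, K. Zhang, Information-theoretic bounds and approximations in neural population coding, *Neural Comput.* 30 (2018); arXiv:1611.01414.

[IH] I. Ibragimov, R. Has'minskii, On the information in a sample about a parameter, *Proc. 2nd Int. Symp. Information Theory* (1973).

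[KGB] M. Kasprzak, R. Giordano, T. Broderick, How good is your Laplace approximation of the Bayesian posterior?, arXiv:2209.14992.

[LL] E. Lieb, M. Loss, *Analysis*, 2nd ed., AMS, 2001.
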